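\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\Re{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{Necessary and sufficient conditions and optimal rates for the fractional diffusion limit of linear Boltzmann equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mellet, Mischler and Mouhot derived a fractional diffusion equation from linear Boltzmann equations with heavy-tailed equilibrium, under a pointwise condition on the collision kernel. We give a necessary and sufficient condition for an anomalous diffusion limit to exist, valid for every irreducible kernel. Whenever the limit exists, convergence is strong and uniform in time outside an initial layer. If the order is less than one, or if the scattering is isotropic, their limit equation is valid exactly when long flights do not come in clusters. For kernels of their class, we determine the optimal exponent in the rate of convergence.
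\end{abstract}

\tableofcontents

\section{Introduction}

Particles moving through a scattering medium, observed on large scales, are described by
\begin{equation}\label{kin}
\theta(\eps)\,\pa_tf^\eps+\eps\,v\cdot\nabla_xf^\eps=L(f^\eps),\qquad f^\eps(0)=f_0,
\end{equation}
where $x,v\in\RR^N$, $\eps$ and $\theta(\eps)$ are small, and
$$L(f)=K(f)-\nu f,\quad K(f)=\int\sigma(v,v')f(v')\,dv',\quad \nu(v)=\int\sigma(v',v)\,dv'.$$
Our standing hypothesis is the following.

\medskip\noindent{\bf Assumption (A)} {\it We have $\sigma\ge0$ and $0<\nu<\infty$. There is a probability density $F>0$ with $\nu F\in L^1$ and $K(F)=\nu F$. The kernel is irreducible: if $\sigma=0$ a.e.\ on $E\times E^c$, then $E$ or $E^c$ is negligible.}

\medskip
When $F$ decays fast, the scale $\theta=\eps^2$ leads to the heat equation \cite{DGP}. Mellet, Mischler and Mouhot \cite{MMM} considered even functions $F,\nu$, with $|v|^2F/\nu$ locally integrable and
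\begin{equation}\label{tails}
F\sim\kappa_0\,\ell(|v|)\,|v|^{-N-\alpha},\qquad \nu\sim\nu_0|v|^\beta\qquad\mbox{as }|v|\to\infty,
\end{equation}
where $\ell$ is slowly varying, $\alpha>0$ and $\beta<\min\{\alpha,2-\alpha\}$. With $b=\sigma(v,v')/F(v)$, and primes denoting evaluation at $v'$, their condition (B3) on the kernel reads
\begin{equation}\label{B3}
\mbox{(a)}\ \ \sup_v\int\frac{\nu}{b}\,F'\,dv'<\infty,\qquad
\mbox{(b)}\ \ \sup_v\int\frac{b^2}{\nu^2\nu'}\,F'\,dv'<\infty.
\end{equation}
Their main result \cite[Theorem 3.2]{MMM} is that $f^\eps$ converges weakly to $\rho F$, where $\pa_t\rho+\kappa(-\Delta)^{\gamma/2}\rho=0$ and
\begin{equation}\label{consts}
\gamma=\frac{\alpha-\beta}{1-\beta},\quad \theta=\eps^\gamma\ell(\eps^{-\frac1{1-\beta}}),\quad
\kappa=\frac{\kappa_0\nu_0}{1-\beta}\int\frac{w_1^2}{\nu_0^2+w_1^2}\,\frac{dw}{|w|^{N+\gamma}}.
\end{equation}

This result was revisited by a moment method in \cite{Mel}, and by a Hilbert expansion giving strong convergence in \cite{BMP}, in both cases under pointwise bounds on the kernel. Jara, Komorowski and Olla \cite{JKO} obtained stable limits for Markov chains from a spectral gap and an $L^2$ bound on the kernel, or from a minorization with tail and moment conditions. El Machkouri, Jakubowski and Voln\'y \cite{EJV} weakened the $L^2$ bound to uniform integrability of the transition operator. All these conditions are only sufficient.

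On the quantitative side, Bouin and Mouhot \cite{BM} proved rates on bounded time intervals, in negative Sobolev norms, for a class of coercive operators that also contains Fokker--Planck operators. Ca\~nizo, Mischler and Tassi \cite{CMT} obtained $L^p$ estimates that are uniform in time, and even decay in time, for the relaxation operator and for Fokker--Planck models. Their method needs explicit representation formulas, and they leave open both better rates and results under structural assumptions.

We prove three things.
\begin{itemize}
\item Under (A) alone, an anomalous limit exists if and only if one measure built from $\sigma$ is attracted to a stable law. Weak convergence then always implies strong convergence, uniformly in time (Theorem~\ref{thm:iff}).
\item Condition \eqref{B3} cannot simply be dropped. When $\gamma<1$, or when the scattering is isotropic, we find the necessary and sufficient condition that replaces it (Theorem~\ref{thm:C}).
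\item Under \eqref{B3}(b), and with a second-order form of \eqref{tails}, the optimal rate in $L^\infty(0,\infty;L^2(F^{-1}))$ for well-prepared data has exponent $\min\{\frac\gamma2,\frac12,2-\gamma,\frac{\alpha}{2(1-\beta)}\}$ (Theorem~\ref{thm:rate}).
\end{itemize}
For the relaxation operator, the quantitative result takes the following form.

\begin{theorem}\label{thm:0}
Let $L(f)=F\int f\,dv-f$ with $F=\kappa_0\langle v\rangle^{-N-\alpha}$ and $0<\alpha<2$. Let $\theta=\eps^\alpha$, $f_0=\rho_0F$ and $\zeta=\min\{\alpha/2,2-\alpha\}$. Then
$$\sup_{t\ge0}\|f^\eps(t)-\rho(t)F\|_{L^2(F^{-1})}\le C\eps^\zeta\|\rho_0\|_{H^\zeta}.$$
If $\rho_0$ is a Gaussian, the left-hand side is not $o(\eps^\zeta)$.
\end{theorem}

Our proofs compare the solution with an approximate slow mode through an energy estimate. The use of such a mode comes from \cite{Mel,BMP,BM}. For general kernels we build it by cutting trajectories into cycles. This idea goes back to Doeblin \cite{Doe}, was developed in \cite{AN,Num}, and is used in \cite{JKO}. The effect of clusters on stable limits is well known in probability \cite{Dav,BJMW,MW}. Converse limit theorems are known in other settings, namely for functional convergence \cite{TK} and for Gibbs--Markov maps \cite{Gou}.

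Section~2 contains the energy estimate and the proof of Theorem~\ref{thm:0}. The general results are stated in Section~3 and proved in Sections~4--6. The Appendix contains the counterexamples.

\section{Proof of Theorem~\ref{thm:0} (the model case)}

The first two steps use only (A) and will serve throughout.

\medskip\noindent{\bf Step 1: The equation in Fourier variables.}
Let $\mu=F\,dv$, $m=\nu F\,dv$ and $\bar\nu=m(\RR^N)$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\mu)$, $(\cdot,\cdot)_m$ for the product of $L^2(m)$, and $\|\cdot\|_p$ for the norm of $L^p(m)$. Integrals are denoted by $\mu(h)$ and $m(h)$.

The operator $Ph=K(Fh)/(\nu F)$ is Markov and preserves $m$, so it is a contraction on every $L^p(m)$. Set
$$A_kh=\nu(h-Ph)+i(k\cdot v)h,\qquad \cE(h)=\frac12\iint|h-h'|^2\sigma F'\,dv\,dv'.$$
For $h\in L^2(m)$ we have $\cE(h)=\Re(h-Ph,h)_m$. By irreducibility, $\cE$ vanishes only on constants. By convexity and Fatou's lemma, it is weakly lower semicontinuous on $L^2(\mu)$.

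Let $V_t$ be the process that jumps at rate $\nu$ according to $P$. For bounded $h$, the Duhamel series
\begin{equation}\label{FK}
S_k(t)h(v)=\EE_v\Big[h(V_t)\exp\Big(-ik\cdot\int_0^tV_\tau\,d\tau\Big)\Big]
\end{equation}
gives a bounded solution of $\pa_th+A_kh=0$. Since $m$ is finite, every bounded solution satisfies $\frac12\frac d{dt}\|h\|^2=-\cE(h)$. Hence bounded solutions are unique, $S_0(t)1=1$ (there is no explosion), and $S_k(t)$ extends to a contraction semigroup on $L^2(\mu)$. For $f_0\in L^2(F^{-1})$, the solution of \eqref{kin} is given by
$$\widehat{f^\eps}(t,k)=F\,S_{\eps k}(t/\theta)\big(\widehat{f_0}(k)/F\big).$$
We shall constantly use the mean free path $Y=v/\nu$ and the functions
$$\chi_k=\frac1{1+ik\cdot Y},\qquad u_k=1-\chi_k,\qquad \psi_0(k)=m(u_k).$$
Note that $|u_k|\le\min\{1,|k||Y|\}$ and $\Re\psi_0(k)=\|u_k\|_2^2$. If $F$ and $\nu$ are even, $\psi_0$ is real.

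\medskip\noindent{\bf Step 2: The energy estimate.}

\begin{lemma}\label{lem:energy}
Let $\phi$ be bounded with $A_k\phi\in L^1(\mu)$, and let $\Re z\ge0$. Suppose that, for all bounded $r$,
$$|\langle A_k\phi-z\phi,r\rangle|\le\delta_1\|r\|+\delta_2\,\cE(r)^{1/2}.$$
Then, for $0<T\le\infty$ and $T_*=\min\{T,1/\Re z\}<\infty$,
$$\sup_{t<T}\|S_k(t)1-e^{-zt}\|\le2\|\phi-1\|+2\delta_1T_*+\delta_2T_*^{1/2}.$$
\end{lemma}

\begin{proof}
The bounded function $r=S_k(t)\phi-e^{-zt}\phi$ vanishes at $t=0$ and solves $\pa_tr+A_kr=-e^{-zt}(A_k\phi-z\phi)$. The energy identity and Young's inequality give
$$\tfrac12\tfrac d{dt}\|r\|^2\le\delta_1e^{-t\Re z}\|r\|+\tfrac14\delta_2^2e^{-2t\Re z}.$$
So $M=\sup_{t<T}\|r\|$ satisfies $M^2\le2\delta_1T_*M+\delta_2^2T_*$. Replacing $\phi$ by $1$ costs at most $2\|\phi-1\|$.
\end{proof}

\noindent{\bf Step 3: The slow mode.}
For the relaxation operator, $A_k\chi_k=\psi_0$, so $A_k\chi_k-\psi_0\chi_k=\psi_0u_k$. The lemma with $\delta_2=0$ gives
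$$\sup_t\|S_k(t)1-e^{-t\psi_0(k)}\|\le4\psi_0(k)^{1/2}.$$

\noindent{\bf Step 4: Conclusion.}
The function $|v|^2(\kappa_0|v|^{-N-\alpha}-F)$ is positive and integrable. Hence $\psi_0(k)=\kappa|k|^\alpha-(c+o(1))|k|^2$ as $k\to0$, with $c>0$. We also have
\begin{equation}\label{exp}
\sup_{t\ge0}|e^{-tz}-e^{-tz'}|\le|z-z'|/\min\{\Re z,\Re z'\}.
\end{equation}
Therefore $\sup_t\|S_k(t)1-e^{-t\kappa|k|^\alpha}\|\le C|k|^\zeta$ for small $k$. For the other $k$ this bound is trivial, and Plancherel's theorem gives the estimate.

If $2-\alpha<\alpha/2$, the term $c|k|^2$ produces an error of order $\eps^{2-\alpha}$ at $t=1$. Otherwise optimality follows from Case~1 of Section~\ref{sec:lower}. \qed

\section{Results for general collision operators}

Let $\theta(\eps)\to0$ with $\theta(\eps)/\eps^2\to\infty$. Let $\Psi:\RR^N\to\mathbb C$ be continuous, with $\Psi(0)=0$ and $\Re\Psi>0$ a.e. We say that \emph{the limit $(\theta,\Psi)$ holds} if, for every $f_0\in L^2(F^{-1})$, $f^\eps$ converges in the sense of distributions to $\rho F$, where
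$$\widehat\rho(t,k)=e^{-t\Psi(k)}\widehat{\rho_0}(k),\qquad \rho_0=\int f_0\,dv.$$

To state the criterion, we single out a small family of collisions. A \emph{marking} consists of a constant $c_0>0$, two sets $B_0,B_1$ of positive finite measure, and a set $\Sigma\subset B_0\times B_1$, such that:
\begin{itemize}
\item $F\ge c_0$ on $B_0$, and $\sigma(v,v')F(v')\ge c_0$ on $\Sigma$;
\item every section of $\Sigma$, in either variable, fills at least $3/4$ of $B_0$ or $B_1$ respectively.
\end{itemize}
Markings always exist (Lemma~\ref{lem:mark}). Write $P=P_0+P_1$, where
$$P_1h(v)=\frac{c_0}{\nu(v)F(v)}\int1_\Sigma(v,v')h(v')\,dv'.$$
Let $\xi_1,\xi_2,\dots$ be the Markov chain with transition $P$. It lists the successive velocities of a particle, read backward in time. Call a step marked if it is made according to $P_1$, and let $\xi_n\to\xi_{n+1}$ be the first marked step. The displacement during the \emph{cycle} $\xi_1,\dots,\xi_n$ is $X=\sum_{j\le n}\tau_j\xi_j$, where, given the chain, the $\tau_j$ are independent exponential times of rates $\nu(\xi_j)$.

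We write $\bE$ for the integral when $\xi_1$ is distributed according to the finite measure $\pi=mP_1$. Let $J$ be the corresponding distribution of $X$, and set
$$\psi(k)=\int(1-e^{-ik\cdot x})\,J(dx).$$

\begin{theorem}[Existence of a limit]\label{thm:iff}
Assume (A) and fix any marking. The following are equivalent.
\begin{itemize}
\item[(i)] The limit $(\theta,\Psi)$ holds.
\item[(ii)] $\psi(\eps k)/\theta(\eps)\to\Psi(k)$ for every $k$.
\item[(iii)] For every $f_0\in L^2(F^{-1})$,
$$\sup_{t\ge0}\big\|f^\eps(t)-\rho(t)F-e^{tL/\theta}(f_0-\rho_0F)\big\|_{L^2(F^{-1})}\longrightarrow0.$$
\end{itemize}
The initial layer $e^{tL/\theta}(f_0-\rho_0F)$ tends to $0$ uniformly on $[t_0,\infty)$, for each $t_0>0$.
\end{theorem}

\begin{remarks}
(i) Condition (ii) implies $\theta(\lambda\eps)/\theta(\eps)\to\Psi(\lambda k)/\Psi(k)$ whenever $\Psi(k)\ne0$. So $\Psi$ is a homogeneous L\'evy exponent, of some degree in $(0,2]$, and (ii) says that $J$ is attracted to a strictly stable law. No other limit symbol is possible.

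(ii) If one can take $\Sigma=B_0\times B_1$, the proof does not use $\theta/\eps^2\to\infty$. The classical scale is then covered too.
\end{remarks}

The next two theorems say when the limit can be read from $F$ and $\nu$ alone. We call $L$ \emph{coercive} if $\cE(h)\ge\lambda\|h-m(h)/\bar\nu\|_2^2$ for some $\lambda>0$. Condition \eqref{B3}(a) implies coercivity \cite[Lemma 4.1]{MMM}. So does compactness of $P$ on $L^2(m)$, because $1$ is then a simple isolated eigenvalue of $(P+P^*)/2$.

\begin{theorem}[Compact gain operator]\label{thm:comp}
Assume (A) and that $P$ is compact on $L^2(m)$. The limit $(\theta,\Psi)$ holds if and only if $\psi_0(\eps k)/\theta(\eps)\to\Psi(k)$ for every $k$.
\end{theorem}

Without compactness, we use the following assumptions. Let $E_R=\{|Y|>R\}$ and $T_B=\min\{j\ge2:\xi_j\in B\}$.

\medskip\noindent{\bf Assumption (B)} {\it The functions $F$ and $\nu$ are even. There are $\gamma\in(0,2)$ and a nonzero Radon measure $\Lambda$ on $\RR^N\setminus\{0\}$, with $\Lambda(\lambda E)=\lambda^{-\gamma}\Lambda(E)$, such that $m(\eps Y\in E)/\theta(\eps)\to\Lambda(E)$ whenever $E$ is bounded away from $0$ and $\Lambda(\pa E)=0$.}

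\medskip\noindent{\bf Assumption (C)} {\it For every set $B$ of positive measure,
$$\int_{E_R}\PP_v(T_{E_R}<T_B)\,dm(v)=o(m(E_R))\qquad\mbox{as }R\to\infty.$$}

In words, (C) says that after a long flight a particle typically visits $B$ before it makes another long flight.

Under (B), $m(E_{1/\eps})\sim c\,\theta$, and Karamata's theorem \cite{BGT} gives
\begin{equation}\label{kar}
\limsup_{\eps\to0}\frac1\theta\int_{|Y|\le\delta/\eps}|\eps Y|^p\,dm\le C_p\,\delta^{p-\gamma}\qquad(p>\gamma).
\end{equation}
Consequently
$$\frac{\psi_0(\eps k)}{\theta}\longrightarrow\Psi_0(k):=\int\frac{(k\cdot y)^2}{1+(k\cdot y)^2}\,\Lambda(dy).$$

\begin{theorem}[The condition replacing \eqref{B3}]\label{thm:C}
Assume (A) and (B).
\begin{itemize}
\item[(i)] Suppose that $\gamma<1$, or that $\sigma$ is even in each variable separately. Then the limit $(\theta,\Psi_0)$ holds if and only if (C) holds.
\item[(ii)] If $L$ is coercive, (C) implies the limit $(\theta,\Psi_0)$, for every $\gamma\in(0,2)$.
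\item[(iii)] For $1\le\gamma<2$, (C) is not necessary in general, even under \eqref{B3}(a). For $1<\gamma<2$, it is not sufficient without coercivity. For every $\gamma\in(0,2)$, there is a kernel satisfying \eqref{B3}(a) for which no limit exists at the scale $\theta$.
\end{itemize}
\end{theorem}

\begin{remarks}\label{rk}
(i) In the setting of \eqref{tails}, bounded velocities contribute $O(R^{-2})$ to $m(E_R)$, and $Y\sim v|v|^{-\beta}/\nu_0$ at infinity. Polar coordinates then show that (B) holds with the $\theta$ of \eqref{consts} and
$$\Lambda(dy)=\frac{\kappa_0\nu_0^{1-\gamma}}{1-\beta}\,|y|^{-N-\gamma}\,dy,\qquad \Psi_0=\kappa|k|^\gamma.$$

(ii) The kernel of $P$ with respect to $m$ is $b/(\nu\nu')$. So \eqref{B3}(b) says that $P$ maps $L^2(m)$ to $L^\infty$, and makes $P$ Hilbert--Schmidt. Thus Theorem~\ref{thm:comp} contains \cite[Theorem 3.2]{MMM}, with \eqref{B3}(a) replaced by irreducibility. This enlarges the range of parameters: by H\"older's inequality, (a) and (b) together force $F\nu^{-1/3}\in L^1$, which fails when $\beta<-3\alpha$.

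(iii) Condition (C) holds if the densities $P(v,\cdot)$, for $|Y(v)|$ large, lie in a weakly compact subset of $L^1$. Indeed, by Lemma~\ref{lem:mark}, the probability of meeting $E_R$ before $B$ tends to $0$ for almost every starting point.
\end{remarks}

For the rate of convergence, we need a second-order form of \eqref{tails}.

\medskip\noindent{\bf Assumption (R)} {\it We have $\alpha>0$ and $\beta<\min\{\alpha,2-\alpha\}$. The functions $F$ and $\nu$ are even and comparable to $\langle v\rangle^{-N-\alpha}$ and $\langle v\rangle^\beta$. At infinity, $|v|^{N+\alpha}F=\kappa_0+O(|v|^{-\delta})$ and $|v|^{-\beta}\nu=\nu_0+O(|v|^{-\delta})$.}

\begin{theorem}[Optimal rate]\label{thm:rate}
Assume (A), and either $b\le C\nu\nu'$ (set $q=1$) or \eqref{B3}(b) (set $q=2$). Define
$$\zeta_0=\frac{\alpha}{2(1-\beta)},\qquad \zeta=\min\Big\{\frac{\min\{\gamma,1\}}q,\ 2-\gamma,\ \zeta_0\Big\},$$
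and assume (R) with $\delta>(1-\beta)\zeta$. Then, for $\theta=\eps^\gamma$, $\eps\le1/2$ and $f_0=\rho_0F$,
\begin{equation}\label{rate}
\sup_{t\ge0}\|f^\eps(t)-\rho(t)F\|_{L^2(F^{-1})}\le C\eps^\zeta\|\rho_0\|_{H^\zeta},
\end{equation}
with an additional factor $|\ln\eps|^2$ if $\gamma\in\{1,3/2\}$.

For all $\alpha,\beta,q$, there is an operator satisfying these assumptions for which the left-hand side, with $\rho_0$ Gaussian, is not $o(\eps^\zeta)$. If $\zeta=\zeta_0$, every such operator has this property.
\end{theorem}

We do not claim that the logarithms are optimal, and we give no rate for ill-prepared data.

\section{Proof of Theorem~\ref{thm:iff}}

\subsection{Cycles}

\begin{lemma}\label{lem:mark}
Markings exist. If $\sigma$ and $F$ are even in each variable, $\Sigma$ can be chosen so too. From almost every starting point, $n$ and $T_B$ (for $|B|>0$) are almost surely finite. Moreover, for bounded $a$ and $r$,
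\begin{equation}\label{kac}
\bE\sum_{j\le n}a(\xi_j)=m(a),\qquad \int_{B_0}|r-r_{B_0}|^2\,dv\le C\,\cE(r),
\end{equation}
where $r_{B_0}$ is the Lebesgue average of $r$ over $B_0$.
\end{lemma}

\begin{proof}
For small $c_0$, the set $\Sigma_0=\{\sigma F'\ge c_0,\ F(v)\ge c_0\}$ has positive measure. By Lebesgue's density theorem, it fills a proportion at least $63/64$ of some product of cubes $Q_0\times Q_1$. Let $B_i\subset Q_i$ be the set of points whose section fills at least $7/8$ of the other cube. Markov's inequality gives $|B_i|\ge\frac78|Q_i|$, so $\Sigma=\Sigma_0\cap(B_0\times B_1)$ is a marking. In the even case, choose the cubes away from $\{v_1=0\}$ and add their reflections.

Let $\tilde P$ be $P_0$ or $h\mapsto P(1_{B^c}h)$, and let $h=\lim_j\tilde P^j1$. Then $h=\tilde Ph\le Ph$, and integration against $m$ gives $h=Ph$. So $h$ is constant. Since $\tilde P1\not\equiv1$, it is zero. This proves that $n$ and $T_B$ are finite.

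The first part of \eqref{kac}, Kac's formula, follows from $\sum_{j<l}\pi P_0^j=m-mP_0^l$ by letting $l\to\infty$. For the second part, the sections of $\Sigma$ at two points $v,\tilde v\in B_0$ share a set of measure at least $|B_1|/2$. Average
$$|r(v)-r(\tilde v)|^2\le2|r(v)-r(v')|^2+2|r(\tilde v)-r(v')|^2$$
over $v'$ in this set, and integrate in $v$ and $\tilde v$.
\end{proof}

\subsection{A convergence criterion}

\begin{lemma}\label{lem:crit}
Fix $k$ and $s\in L^2(\mu)$ with $\mu(s)=1$. Let $\vartheta_\eps\to0$, $|z_\eps|\le\vartheta_\eps$ and $\Re z_\eps\ge0$. Suppose that bounded functions $\phi_\eps$ tend to $1$ in $L^2(\mu)$, that $A_{\eps k}\phi_\eps\in L^1(\mu)$, and that
$$|\langle A_{\eps k}\phi_\eps-z_\eps s,r\rangle|\le o(\vartheta_\eps^{1/2})\,\cE(r)^{1/2}$$
uniformly over bounded $r$. Then, for every $T>0$,
\begin{equation}\label{approx}
\sup_{t\le T/\vartheta_\eps}\|S_{\eps k}(t)1-e^{-tz_\eps}\|\longrightarrow0.
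\end{equation}
\end{lemma}

\begin{proof}
For each $\delta>0$ there is $C_\delta$ such that
$$|\langle s-1,r\rangle|\le\delta\|r\|+C_\delta\,\cE(r)^{1/2}.$$
Otherwise there would be $r_j$ with $\|r_j\|=1$, $\cE(r_j)\to0$ and $|\langle s-1,r_j\rangle|\ge\delta$. A weak limit of the $r_j$ would be constant, hence orthogonal to $s-1$, a contradiction.

Lemma~\ref{lem:energy} therefore applies with $\delta_1=\vartheta_\eps(\delta+\|\phi_\eps-1\|)$ and $\delta_2=C_\delta\vartheta_\eps+o(\vartheta_\eps^{1/2})$. The upper limit in \eqref{approx} is at most $2\delta T$, and $\delta$ is arbitrary.
\end{proof}

\subsection{The slow mode}

Set
$$\phi_k(v)=\EE_ve^{-ik\cdot X}=\EE_v\prod_{j\le n}\chi_k(\xi_j).$$
Then $|\phi_k|\le1$, and $\phi_k\to1$ a.e.\ as $k\to0$. The Markov property gives $\phi_k=\chi_k(P_0\phi_k+P_11)$, that is,
$$A_k\phi_k=\nu P_1(1-\phi_k).$$
The $\mu$-integral of this function is $\pi(1-\phi_k)=\psi(k)$. The density of $\pi$ is bounded below on $B_1$, so
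$$F\,|A_k\phi_k|\le C\,\omega(k)\,1_{B_0},\qquad \omega(k):=\int|1-e^{-ik\cdot x}|\,J(dx).$$
Take $s=1_{B_0}/(F|B_0|)$. Then \eqref{kac} gives
$$|\langle A_k\phi_k-\psi(k)s,r\rangle|=\Big|\int_{B_0}FA_k\phi_k\;\overline{(r-r_{B_0})}\,dv\Big|\le C\,\omega(k)\,\cE(r)^{1/2}.$$
(If $\Sigma=B_0\times B_1$, the left-hand side vanishes.) Since $|1-e^{-ia}|^2=2(1-\cos a)$, we have for every $M$
$$\omega(\eps k)\le CM\eps|k|+J(|x|>M)^{1/2}\big(2\Re\psi(\eps k)\big)^{1/2}.$$
As $\eps^2=o(\theta)$, it follows that $\omega(\eps k)=o(\vartheta_\eps^{1/2})$ for $\vartheta_\eps=\max\{\theta,|\psi(\eps k)|\}$. Hence \eqref{approx} holds with this $\vartheta_\eps$ and with $z_\eps=\psi(\eps k)$.

\subsection{The initial layer}

Let $h\in L^2(\mu)$ with $\mu(h)=0$. We claim that
\begin{equation}\label{layer}
\lim_{t\to\infty}\|S_0(t)h\|=0,\qquad \lim_{k\to0}\ \sup_{t\ge0}\|S_k(t)h-S_0(t)h\|=0.
\end{equation}
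By density we may assume that $h$ is bounded. The energy identity gives times $t_j\to\infty$ such that $h_j=S_0(t_j)h$ satisfies $\cE(h_j)\to0$. Every weak-$*$ limit point of $h_j$ is a constant of zero mean, hence is $0$. Since $P$ has a density, $Ph_j\to0$ boundedly a.e. Also $\|h_j-Ph_j\|_2^2\le2\cE(h_j)$, by Jensen's inequality. So $h_j\to0$ in measure, hence in $L^2(\mu)$. The first limit follows because $\|S_0(t)h\|$ is nonincreasing.

On an interval $[0,T]$, the second limit follows from \eqref{FK} by dominated convergence. For $t\ge T$, the norm is at most $\|S_k(T)h\|+\|S_0(T)h\|$, which is small if $T$ is large and then $k$ is small.

\subsection{Conclusion}\label{sec:concl}

Assume (ii). By \eqref{approx}, $S_{\eps k}(t/\theta)1\to e^{-t\Psi(k)}$ locally uniformly in $t$. If $\Re\Psi(k)>0$, the convergence is uniform on $[0,\infty)$, because the norms of both sides are nonincreasing and the limit tends to $0$. Write $\widehat{f_0}(k)/F=\widehat{\rho_0}(k)+h$ and use \eqref{layer}. Dominated convergence in $k$ gives (iii), as well as the statement on the initial layer. These imply (i).

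Now assume (i). Put $G(t)=\mu(S_{\eps k}(t)1)$ and
$$\Gamma_\eps(k)=\theta\int_0^\infty e^{-\theta t}G(t)\,dt.$$
Since $f^\eps$ is bounded in $L^\infty(0,\infty;L^2(F^{-1}))$, we may take $f_0=\rho_0F$ and test against $e^{-t}\varphi(x)$. This shows that $\Gamma_\eps\to1/(1+\Psi)$ weakly-$*$ in $L^\infty$. By \eqref{FK}, $\Gamma_\eps$ is the Fourier transform of a probability measure. Every vague limit point of these measures has transform $1/(1+\Psi)$, hence mass $1$. So they converge narrowly, and $\Gamma_\eps(k)\to1/(1+\Psi(k))\ne0$ for every $k$.

Fix $k$, and suppose that $|\psi(\eps k)|/\theta\to\infty$ along a sequence. Let $t_\eps=1/|\psi(\eps k)|$ and $\eta=t_\eps\psi(\eps k)$, so that $|\eta|=1$. By \eqref{approx} and contractivity, $G(t+t_\eps)=e^{-\eta}G(t)+o(1)$ uniformly in $t$. Since $\theta t_\eps\to0$, we get $(1-e^{-\eta})\Gamma_\eps(k)\to0$. This is impossible, because $|1-e^{-\eta}|$ is bounded below.

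So $\psi(\eps k)/\theta$ is bounded. If it tends to $z$ along a sequence, \eqref{approx} gives $\Gamma_\eps(k)\to1/(1+z)$, and thus $z=\Psi(k)$. This proves (ii). \qed

\section{Proof of Theorems~\ref{thm:comp} and \ref{thm:C}}

\subsection{Comparing the two symbols}

For a function $z(v)$ with $|z|\le1$, write $z_j=z(\xi_j)$ and
$$D(z)=\sum_{j\le n}(1-z_j)-\Big(1-\prod_{j\le n}z_j\Big)=\sum_{j\le n}(1-z_j)\Big(1-\prod_{j<l\le n}z_l\Big).$$
By Kac's formula,
\begin{equation}\label{diff}
\psi_0(k)-\psi(k)=\bE\,D(\chi_k).
\end{equation}
Let $n_R$ be the number of visits to $E_R$ during the cycle. Kac's formula and the Markov property give
$$\varrho(R):=\bE\,(n_R-1)_+=\int_{E_R}\PP_v(T_{E_R}\le n)\,dm(v).$$

\begin{lemma}\label{lem:C}
Condition (C) holds if and only if $\varrho(R)=o(m(E_R))$.
\end{lemma}

\begin{proof}
Let $p_R(v)$ be the probability that the cycle started at $v$ meets $E_R$. It tends to $0$ a.e., hence uniformly on some set $B$ of positive measure, by Egorov's theorem. The strong Markov property at $T_B$ gives
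$$\PP_v(T_{E_R}\le n)\le\PP_v(T_{E_R}<T_B)+\sup_Bp_R.$$
So (C) implies $\varrho(R)=o(m(E_R))$.

Conversely, let $|B|>0$. On the event $n<T_{E_R}<T_B$, the chain started from $\xi_{n+1}$ meets $E_R$ before $B$. The law of $\xi_{n+1}$ has density at most $C1_{B_1}$, whatever $v$ is. By Lemma~\ref{lem:mark} and dominated convergence, the probability of this event tends to $0$ uniformly in $v$.
\end{proof}

\subsection{Coercive operators}

Let $L$ be coercive, and write $h\ge0$ as $\bar h+h^\perp$ with $\bar h=m(h)/\bar\nu$. We have
$$\|h^\perp\|_2^2\le\cE(h)/\lambda,\qquad (P_1h,h)_m\ge c_0|\Sigma|\,\bar h^2-C\bar h\|h^\perp\|_2-\|h^\perp\|_2^2.$$
Therefore
$$\|h\|_2^2\le C\big[\cE(h)+(P_1h,h)_m\big]=C\,(h-P_0h,h)_m.$$
For complex $h$, $|(P_0h,h)_m|\le(P_0|h|,|h|)_m$. So the numerical radius of $P_0$ is less than $1$, and $\|P_0^l\|$ decays geometrically on $L^2(m)$.

Write $u=u_{\eps k}$. Since $|D(z)|\le\sum_{j<l\le n}|1-z_j||1-z_l|$, formulas \eqref{diff} and \eqref{kac} give
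\begin{equation}\label{series}
|\psi-\psi_0|(\eps k)\le\sum_{l\ge1}\big(|u|,P_0^l|u|\big)_m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
The sum in \eqref{series} is at most $(|u|,P(I-P_0)^{-1}|u|)_m$, and this operator is compact. The functions $|u|/(\theta+\|u\|_2^2)^{1/2}$ are bounded in $L^2(m)$. They tend to $0$ a.e., because $|u|\le\eps|k||Y|$ and $\eps^2=o(\theta)$. So they tend weakly to $0$, and
$$\psi(\eps k)-\psi_0(\eps k)=o\big(\theta+|\psi_0(\eps k)|\big).$$
Theorem~\ref{thm:iff} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
We have $\|u\|_2^2=O(\theta)$, so it suffices to show that each term of \eqref{series} is $o(\theta)$. Let $E=E_{\delta/\eps}$, and use $|u|\le|u|1_{E^c}+1_E$. By \eqref{kar}, $\|u1_{E^c}\|_2^2\le C\delta^{2-\gamma}\theta$ for small $\eps$. By Lemma~\ref{lem:C}, $(1_E,P_0^l1_E)_m\le\varrho(\delta/\eps)=o(\theta)$. Each term is thus at most $C\delta^{1-\gamma/2}\theta+o(\theta)$, and $\delta$ is arbitrary.
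\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}(i)}

In the even case, choose an even marking. Then $\pi$, $P_11$ and the kernel of $P_0$ are even in each variable. In the series $\pi(\phi_k)=\sum_{j\ge0}\pi\big((\chi_kP_0)^j\chi_kP_11\big)$, each $\chi_k$ can therefore be replaced by its even part. So \eqref{diff} holds with $\Re\chi_k=1/(1+(k\cdot Y)^2)$ in place of $\chi_k$.

\medskip\noindent{\it Sufficiency.}
Replace $z_j$ by $1$ whenever $\xi_j\notin E_R$. This changes $D(z)$ by at most $2\sum_{\xi_j\notin E_R}|1-z_j|$. Afterwards, the second expression for $D$ has at most $(n_R-1)_+$ nonzero terms. Hence
$$|\bE\,D(z)|\le2\int_{E_R^c}|1-z|\,dm+4\varrho(R).$$
Take $R=\delta/\eps$, with $z=\chi_{\eps k}$ if $\gamma<1$ and $z=\Re\chi_{\eps k}$ in the even case. By \eqref{kar} with $p=1$ or $p=2$ respectively, and by Lemma~\ref{lem:C}, the right-hand side is at most $C\delta^{p-\gamma}\theta+o(\theta)$. So $\psi(\eps k)/\theta\to\Psi_0(k)$.

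\medskip\noindent{\it Necessity.}
By Theorem~\ref{thm:iff}, we may assume that $\psi(\eps k)/\theta\to\Psi_0(k)$. Let $R=1/\eps$. We must show that $\varrho(R)=o(\theta)$. If $0\le z\le1$, then
\begin{equation}\label{low}
D(z)\ge\sum(1-z_j)(1-z_l),
\end{equation}
where the sum runs over the $(n_R-1)_+$ pairs $j<l$ of consecutive visits to $E_R$.

In the even case, take $z=\Re\chi_{\eps k}$ and average over $|k|=1$. For $v,v'\in E_R$, the average of $(1-z(v))(1-z(v'))$ is at least a constant $c_N>0$. So $c_N\varrho(R)$ is at most the average of $(\psi_0-\psi)(\eps k)$. This is $o(\theta)$ by dominated convergence, because $0\le\psi_0-\psi\le\psi_0\le C\theta$.

If $\gamma<1$, let $\mathsf c$ be the Cauchy law, whose Fourier transform is $e^{-|x|}$, and take $z=1/(1+\eps|Y|)$. Since $|X|\le\sum\tau_j|\xi_j|$,
$$\int\Re\psi(\eps k)\,\mathsf c(dk)=\bE\big(1-e^{-\eps|X|}\big)\le\bE\Big(1-\prod_{j\le n}z_j\Big)=m(1-z)-\bE\,D(z).$$
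By (B) and \eqref{kar} with $p=1$,
$$\frac{m(1-z)}\theta\longrightarrow\int\frac{|y|}{1+|y|}\,\Lambda(dy)=\int\Psi_0\,d\mathsf c<\infty.$$
The equality comes from $\frac{w^2}{1+w^2}=\int_0^\infty e^{-\tau}(1-\cos\tau w)\,d\tau$. Fatou's lemma, applied to the left-hand side of the previous inequality, now gives $\bE\,D(z)=o(\theta)$. Finally, \eqref{low} gives $\varrho(R)\le4\,\bE\,D(z)$. \qed

\medskip
Part (iii) is proved in the Appendix.

\section{Proof of Theorem~\ref{thm:rate}}

\subsection{A priori bounds}

Let $k$ be small and write $u=u_k$. By (R), we have $\psi_0\asymp|k|^\gamma$, $m(E_R)\lesssim R^{-\gamma}$ and $\mu(E_R)\lesssim R^{-2\zeta_0}$. Hence
\begin{equation}\label{norms}
\|u\|_r\lesssim|k|^{\min\{1,\gamma/r\}},\qquad \|u\|\lesssim|k|^{\min\{1,\zeta_0\}},
\end{equation}
with additional factors $|\ln|k||^{1/r}$ if $r=\gamma$, and $|\ln|k||^{1/2}$ if $\zeta_0=1$.

The operator $P$ maps $L^q(m)$ to $L^\infty$ and is compact on $L^2(m)$, so $L$ is coercive. By Riesz--Thorin interpolation between $L^2\to L^\infty$ and $L^1\to L^1$, $P$ maps $L^{3/2}$ to $L^3$ and $L^{4/3}$ to $L^2$. Put $p=1$ if $q=1$ and $p=4/3$ if $q=2$, so that $P$ maps $L^p$ to $L^2$.

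Let $s=1$ if $\beta\ge0$, and $s=\nu/\bar\nu$ if $\beta<0$. Then $s/\nu$ is bounded and $\mu(s)=1$. By coercivity, there is a unique $g$ with
$$g-Pg=Pu-\psi_0s/\nu,\qquad m(g)=0.$$
We have $\psi_0\le\|Pu\|_1$ and $\|Pg\|_\infty\lesssim\|g\|_2\lesssim\|Pu\|_2$. So $\|g\|_r\lesssim\|Pu\|_r$ for $2\le r\le\infty$. In particular,
$$\|g\|_2\lesssim\|u\|_p,\qquad \|g\|_3\lesssim\|u\|_{3/2},\qquad \|g\|_\infty\lesssim\|u\|_q\lesssim\psi_0^{1/2}.$$

\subsection{The corrected symbol}

Set $c_k=m(ug)$ and $z(k)=\psi_0(k)-c_k$. We claim that
\begin{equation}\label{ck}
|c_k|\lesssim|k|^{\gamma+\zeta}.
\end{equation}
Here and in the next subsection, a factor $|\ln|k||^2$ is understood in bounds involving $\zeta$ when $\gamma\in\{1,3/2\}$.

If $q=1$ or $\gamma\le1$, the claim follows from $|c_k|\lesssim\|u\|_1\|u\|_q$. If $q=2$ and $\gamma\ge3/2$, it follows from $|c_k|\le\|u\|_{3/2}\|g\|_3\lesssim\|u\|_{3/2}^2$. If $q=2$ and $1<\gamma<3/2$, take $E=E_R$ with $R=|k|^{-1/2}$. Then
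$$|c_k|\le\|u1_E\|_1\|g\|_\infty+\|u1_{E^c}\|_{3/2}\|g\|_3\lesssim|k|^{\frac{1+\gamma}2+\frac\gamma2}+|k|^{\frac12+\frac\gamma3+\frac{2\gamma}3}\lesssim|k|^{\gamma+\frac12}.$$
This proves \eqref{ck}. In particular, $|z|\asymp\Re z\asymp|k|^\gamma$.

Next, replacing $F$ and $\nu$ by the pure powers in the definition of $\psi_0$ gives exactly $\kappa|k|^\gamma$. The unit ball contributes $O(|k|^2)$ to the difference. Outside it, we use $\min\{1,w^2\}\le|w|^{\gamma+\zeta}$ and $\delta>(1-\beta)\zeta$:
\begin{equation}\label{symb}
\big|\psi_0-\kappa|k|^\gamma\big|\lesssim|k|^2+\int_{|v|>1}\big(|k||v|^{1-\beta}\big)^{\gamma+\zeta}|v|^{\beta-\alpha-\delta-N}\,dv\lesssim|k|^{\gamma+\zeta}.
\end{equation}

\subsection{The upper bound}

Let $\phi=\chi_k(1-g)$. Then $A_k\phi=\nu(1-g)-\nu P\big((1-u)(1-g)\big)=\psi_0s-\nu P(ug)$, so
$$A_k\phi-z\phi=z(1-\phi)+z(s-1)-\nu\big[P(ug)-c_ks/\nu\big].$$
We estimate the three terms in turn.

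First, $\|1-\phi\|\le\|u\|+\|g\|$. If $\beta\ge0$, then $\|g\|\lesssim\|g\|_2\lesssim\|u\|_p$. If $\beta<0$, then $\|g\|\le\|g\|_\infty\lesssim|k|^{\gamma/2}\le|k|^{\zeta_0}$.

The second term is present only if $\beta<0$. In that case $|\langle s-1,r\rangle|=|\mu(r-\bar r)|$, where $\bar r=m(r)/\bar\nu$ satisfies $|\bar r|\lesssim\|r\|$. Split this integral at $|v|=R=|k|^{-1/(1-\beta)}$. The Cauchy--Schwarz inequality and coercivity give
$$|\langle s-1,r\rangle|\lesssim R^{-\alpha/2}\|r\|+R^{-\beta/2}\cE(r)^{1/2}\lesssim|k|^{\zeta_0}\big(\|r\|+\psi_0^{-1/2}\cE(r)^{1/2}\big).$$

In the third term, the bracket has zero $m$-integral, and its $L^2(m)$ norm is at most $C\|ug\|_p\lesssim\|u\|_p\psi_0^{1/2}$. By coercivity, the product of this term with $r$ is at most $C\|u\|_p\psi_0^{1/2}\cE(r)^{1/2}$.

Lemma~\ref{lem:energy} with $T=\infty$ now yields
\begin{equation}\label{main}
\sup_{t\ge0}\|S_k(t)1-e^{-tz(k)}\|\lesssim\|u\|+|k|^{\zeta_0}+\|u\|_p.
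\end{equation}
By \eqref{norms}, the right-hand side is $O(|k|^\zeta)$. Combining this with \eqref{exp}, \eqref{ck} and \eqref{symb}, we get
$$\sup_t\|S_k(t)1-e^{-t\kappa|k|^\gamma}\|\lesssim|k|^\zeta$$
for small $k$. The bound is trivial for the other $k$, and Plancherel's theorem gives \eqref{rate}.

\subsection{The lower bound}\label{sec:lower}

Let $\rho_0$ be Gaussian. For $\lambda>0$, the function $H=\lambda\int_0^\infty e^{-\lambda t}S_{\eps k}(t)1\,dt$ satisfies
\begin{equation}\label{res}
|H|\le1,\qquad (\lambda+\nu+i\eps k\cdot v)H=\lambda+\nu PH.
\end{equation}
By Minkowski's inequality, the norm of $H-\lambda/(\lambda+\kappa|\eps k|^\gamma)$ in $L^2(|\widehat{\rho_0}|^2dk\otimes\mu)$ is at most a constant times the left-hand side of \eqref{rate}.

\medskip\noindent{\bf Case 1: $\zeta=\zeta_0$.}
Take $\lambda=\eps^\gamma$ and $1\le|k|\le2$, so that $\lambda/(\lambda+\kappa|\eps k|^\gamma)\ge2c>0$. By \eqref{res}, $|H|\le(\lambda+\nu)/(\eps|k\cdot v|)$. For a large fixed $M$, this is at most $c$ on the set
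$$\big\{|k\cdot v|\ge|v|/2,\ |v|\ge M\eps^{-1/(1-\beta)}\big\}.$$
This set has $\mu$-measure at least $c'\eps^{2\zeta_0}$. So the error is at least $c''\eps^{\zeta_0}$, for every kernel.

\medskip
In the remaining cases $\zeta<\zeta_0$. We take $F$ proportional to $\max\{1,|v|\}^{-N-\alpha}$, and $\nu$ equal to $|v|^\beta$ outside the unit ball and constant inside.

\medskip\noindent{\bf Case 2: $\zeta=2-\gamma$ and $\gamma>1$.}
Take $b=\nu\nu'/\bar\nu$. Then $Pu$ is constant and $\|g\|_\infty\lesssim\psi_0$, so $c_k=o(|k|^2)$. The right-hand side of \eqref{main}, with $p=1$, is $o(|k|^\zeta)$. By dominated convergence,
$$\psi_0-\kappa|k|^\gamma=\frac{|k|^2}N\int_{|v|<1}|v|^2\Big(\frac F\nu-\frac{\kappa_0}{|v|^{N+\alpha+\beta}}\Big)dv+o(|k|^2).$$
Choose the value of $\nu$ in the ball so that this integral is nonzero. The error at $t=1$ is then of order $\eps^{2-\gamma}$.

\medskip\noindent{\bf Case 3: $q=1$ and $\zeta=\gamma\le1$.}
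Here $\gamma<\zeta_0$ forces $\beta>0$. Take $b=\nu\nu'/\bar\nu$ and $\lambda=1$. If the error were $o(\eps^\gamma)$, then along a sequence $H=1-\kappa|\eps k|^\gamma+o(\eps^\gamma)$ for a.e.\ $(k,v)$. The real part of \eqref{res} would give
$$\eps^{-\gamma}(1-\Re PH)\longrightarrow\kappa|k|^\gamma(1+\nu)/\nu.$$
This is impossible, because $PH$ does not depend on $v$ while $\nu$ does.

\medskip\noindent{\bf Case 4: $q=2$ and $\zeta=\min\{\gamma,1\}/2$.}
Let $W(R)=\{|v_1|\ge|v|/2,\ R<|Y|\le2R\}$, so that $m(W(R))\asymp R^{-\gamma}$ for large $R$. For $j\ge j_0$, put $W_j=W(4^j)$. Put $W_j'=W_j$ if $\gamma\le1$, and $W'_j=W(2^j)$ if $\gamma>1$. Define two kernels with respect to $m$:
$$Q=c\sum_{j\ge j_0}2^{\gamma j}1_{W_j'}(v)1_{W_j}(v'),\qquad Q_{\rm o}=Q\,{\rm sgn}(v_1v_1').$$
For small $c$, the functions $d=1-Q1$ and $d^*=1-Q^*1$ are at least $1/2$. For $\tau\in\{0,1\}$, set
$$\frac{b_\tau}{\nu\nu'}=Q+\tau Q_{\rm o}+\frac{d(v)\,d^*(v')}{m(d)}.$$
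Both kernels satisfy (A), with the given $F$ and $\nu$. They satisfy \eqref{B3}(b) because $4^{\gamma j}m(W_j)$ is bounded.

The two operators $P$ preserve parity and agree on even functions. On odd functions they equal $\tau Q_{\rm o}$, whose norm is at most $1/2$ by Schur's test. The odd part of $u$ is $iu_{\rm o}$, with $u_{\rm o}=k\cdot Y/(1+(k\cdot Y)^2)$. So the two corrected symbols differ by
$$z_1-z_0=\sum_{l\ge1}(u_{\rm o},Q_{\rm o}^lu_{\rm o})_m.$$
Evaluate this at $\eps k$, with $\eps=4^{-j}$ and $|k-e_1|\le1/4$. On the cone $|v_1|\ge|v|/2$, $u_{\rm o}$ has the sign of $v_1$. So all the terms are nonnegative, and the first is at least
$$c\,2^{\gamma j}\int_{W_j'}|u_{\rm o}|\,dm\int_{W_j}|u_{\rm o}|\,dm\gtrsim\eps^{\gamma+\zeta}.$$
The right-hand side of \eqref{main} is $o(\eps^\zeta)$. The two solutions therefore differ by at least $c'\eps^\zeta$ at $t=1$. They have the same limit, so for one of them the error is not $o(\eps^\zeta)$. \qed

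\section{Appendix}

We prove Theorem~\ref{thm:C}(iii). Let $\nu=1$ and $F=\kappa_0\langle v\rangle^{-N-\alpha}$, so that $\gamma=\alpha$ and $\theta=\eps^\alpha$. Partition $\RR^N$, symmetrically under $v\mapsto-v$, into cells of bounded diameter; these are unit cubes unless stated otherwise. Let $\cM$ be the $\mu$-average on cells, and let $\check h(v)=h(-v)$.

Take even functions $a>0$ and $d\ge0$, constant on cells, with $a+d\le1$. Set
$$Ph=(1-a-d)\,\cM h+d\,\cM\check h+a\,\frac{\mu(ah)}{\mu(a)}.$$
This defines a symmetric kernel $b$ satisfying (A). It satisfies \eqref{B3}(a) if $\inf a>0$.

With $w=k\cdot\cM v$, put
$$\phi=\frac{a(a+2d-iw)}{a(a+2d)+w^2},\qquad z(k)=\int\frac{a\,w^2}{a(a+2d)+w^2}\,d\mu.$$
Then $|\phi|\le1$, and $\phi\to1$ as $k\to0$. Since $(a+d+iw)\phi-d\check\phi=a$, we have
$$A_k\phi=z(k)\,\frac a{\mu(a)}+ik\cdot(v-\cM v)\,\phi.$$
The last term has zero mean on each cell. Also $\cE(r)\ge\|r-\cM r\|^2$, because $P=\cM P\cM$. So the product of the last term with $r$ is at most $C|k|\,\cE(r)^{1/2}$. By Lemma~\ref{lem:crit}, \eqref{approx} holds with $z_\eps=z(\eps k)$ and $\vartheta_\eps=\max\{\eps^\alpha,z_\eps\}$. As in Section~\ref{sec:concl}, the limit is thus determined by $z(\eps k)/\eps^\alpha$.

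\medskip\noindent{\it (C) is not necessary for $\alpha\ge1$.}
Take constants $a<1$ and $d$. Condition (C) fails, because with probability at least $1-a$ the particle stays in its cell or moves to the opposite one. We find
$$z(\eps k)/\eps^\alpha\longrightarrow a^{1-\alpha/2}(a+2d)^{-\alpha/2}\,\kappa|k|^\alpha.$$
The prefactor equals $a^{1-\alpha}\ge1$ at $d=0$, and is less than $1$ at $d=1-a$. So it equals $1$ for some $d$, and the limit $(\theta,\Psi_0)$ then holds.

\medskip\noindent{\it The limit may fail to exist.}
Let $d=1-a$. Let $a$ take the values $1$ and $1/2$ alternately on the regions $R_j\le\max_i|v_i|<R_{j+1}$, where the $R_j$ are integers with $R_{j+1}/R_j\to\infty$. Along $\eps=(R_jR_{j+1})^{-1/2}$, the ratio $z(\eps k)/\eps^\alpha$ has the two limit points $\kappa|k|^\alpha$ and $\frac12\,3^{-\alpha/2}\kappa|k|^\alpha$. Hence $f^\eps$ has two distinct limit points whenever $\rho_0\ne0$.

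\medskip\noindent{\it (C) is not sufficient for $\alpha>1$.}
Let $d=0$. Cut the cube $[1,2]\times[0,1]^{N-1}$ into slabs $Q_j$ with $\mu(Q_j)\asymp j^{-2}$, and cut the opposite cube symmetrically. Set $a=2^{-j}$ on $\pm Q_j$, and $a=1$ elsewhere. Fast particles are re-emitted with a fixed law, so (C) holds by Remark~\ref{rk}(iii).

For $k$ near $e_1$, the slab with $2^{-j}\asymp\eps$ gives $z(\eps k)\gtrsim\eps/|\ln\eps|^2\gg\eps^\alpha$. By \eqref{approx} and contractivity, $S_{\eps k}(t/\eps^\alpha)1\to0$ for these $k$ and all $t>0$. So the limit $(\theta,\Psi_0)$ fails. \qed

\end{document}
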